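# Dubrovin's conjecture via circle actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first part of Dubrovin's conjecture predicts that the two hypotheses of Gamma conjecture II, semisimple big quantum cohomology and a full exceptional collection, are equivalent. We study it for fibrations built from a smooth projective variety $X$ with a $\mathbb G_m$-action, without any Fano assumption. If the fixed points are isolated, we prove it for all sufficiently large Borel approximations of $X$, and we construct full exceptional collections on $[X/\mu_N]$ for all large $N$. For an arbitrary action, we prove that $X$ has a full exceptional collection if and only if the $X$-bundle over $\mathbb P^1$ clutched by an even power of the action has one. This descent theorem comes from placing one arrow of the Kronecker quiver in odd degree and then deforming the quiver to two points.

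## 1. Introduction

Quantum cohomology and the derived category of coherent sheaves are expected to decompose in parallel. Dubrovin [Du] formulated this for Fano manifolds, and Bayer [Ba] proposed dropping the Fano condition.

**Dubrovin's conjecture, part (1).** *The big quantum cohomology of a smooth complex projective variety $Y$ is generically semisimple if and only if $\mathcal D^b(Y)$ has a full exceptional collection.*

When both properties hold, Gamma conjecture II of Galkin, Golyshev and Iritani [GGI] predicts more: some full exceptional collection should give the asymptotic basis of the Dubrovin connection through the $\widehat\Gamma$-integral structure. Known cases include Grassmannians [GGI], toric Fano manifolds [FZ] and quadrics [HK]. Hu, Ke, Li and Su [HKLSu] settled del Pezzo surfaces by propagating the Gamma-I property over the Kähler moduli space. Milnor hypersurfaces followed in [HKLSo].

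Part (1) is known for toric varieties [Ka, Ir1] and flag varieties [SvdK, LLYZ]. These all carry a $\mathbb G_m$-action with finitely many fixed points. Any smooth projective variety with such an action is paved by affine spaces, and the existence of a full exceptional collection on it is a case of an open question of Lunts; see [LZZ, §1.2].

Let $X$ be a smooth projective variety with a $\mathbb G_m$-action. For a fixed component $F$, let $c_F$ be the sum of the weights on its normal bundle. Given positive integers $\mathbf a=(a_0,\dots,a_n)$, let $\mathbb G_m$ act on $\mathbb A^{n+1}$ with these weights, and put
$$X(\mathbf a)=\big[\big(X\times(\mathbb A^{n+1}\smallsetminus 0)\big)/\mathbb G_m\big],\qquad N=a_0+\dots+a_n .$$
For $n=0$ this is $[X/\mu_N]$. When all $a_i=1$ it is a smooth projective $X$-bundle over $\mathbb P^n$, the *Borel approximation* $X_n$.

**Theorem 1.1.** *Suppose that $N+c_F\ge0$ for every fixed component $F$. Then $\mathcal D^b(X(\mathbf a))$ has a semiorthogonal decomposition consisting of $N+c_F$ copies of $\mathcal D^b(F)$ for each $F$.*

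**Corollary 1.2.** *Suppose that every fixed component has generically semisimple big quantum cohomology and a full exceptional collection, for example that the fixed points are isolated. Put $c=\max_F(-c_F)$.*

1. *For $n+1\ge c$, the variety $X_n$ has both properties. In particular it satisfies part (1) of Dubrovin's conjecture.*
2. *For $N\ge c$, the stack $[X/\mu_N]$ has a full exceptional collection.*

The second main result passes from a fibration to its fibre. For $k\in\mathbb Z$, set
$$Z_k=\big(X\times(\mathbb A^2\smallsetminus0)\big)/\mathbb G_m,\qquad t\cdot(p,v)=(t^{2k}p,\,tv).$$
This is an $X$-bundle over $\mathbb P^1$.

**Theorem 1.3.** *For any action and any $k$, the variety $Z_k$ has a full exceptional collection if and only if $X$ has one. Moreover, part (1) of Dubrovin's conjecture holds for $Z_k$ if and only if it holds for $X$.*

The collection on $Z_k$ is not assumed to be compatible with the fibration, so restricting it to a fibre is not enough.

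**Corollary 1.4.** *Part (1) of Dubrovin's conjecture holds for all smooth projective $\mathbb G_m$-varieties with finitely many fixed points if and only if it holds for all smooth projective $PGL_2$-varieties on which a maximal torus has finitely many fixed points.*

*Remark 1.5.* These results fall short of the goal that motivated them, which is Gamma conjecture II for every variety with a $\mathbb G_m$-action with isolated fixed points. We do not construct a full exceptional collection on $X$ itself, and we identify no Stokes data. Theorem 1.1 needs a base that is large compared with the weights, while Theorem 1.3 needs the base $\mathbb P^1$, so the two do not combine to give the general case.

Theorem 1.1 follows the method used by Kawamata [Ka] and by Ballard, Favero and Katzarkov [BFK] for toric varieties. We reach $X(\mathbf a)$ from the empty set by wall-crossings, none of which shrinks the derived category. The semisimplicity statements are formal consequences of the decomposition theorems of [Ir2, IK], used as in the theory of atoms [KKPY].

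For Theorem 1.3, an exceptional collection on $Z_k$ is automatically equivariant for a torus. We may therefore trade torus weight for cohomological degree, a standard operation often called shearing. It places the arrows $x,y$ of the Kronecker quiver of $\mathbb P^1$ in degrees $0$ and $-1$. The differential $dy=x$ then splits $\mathbb P^1$ into two points and turns its Serre functor into the identity. The bundle $Z_k$ is clutched by a power of $\omega_{\mathbb P^1}$, so it becomes two copies of $X$. Full exceptional collections survive this deformation.

Section 2 collects the results we cite. Section 3 proves Theorem 1.1 and Corollary 1.2. Section 4 proves Theorem 1.3 and Corollary 1.4, using a lifting statement that is proved in Section 5.

## 2. Brief review of Dubrovin's conjecture

### 2.1. Quantum cohomology

For a smooth projective variety $Y$, let $e(Y)$ be the number of distinct eigenvalues of quantum multiplication by the Euler field at the generic point of the even big quantum cohomology. Put
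$$\nu(Y)=\dim H^{\rm even}(Y)-e(Y)\ge0 .$$
At a semisimple point these eigenvalues are local coordinates. Hence $Y$ has generically semisimple big quantum cohomology exactly when $\nu(Y)=0$. In that case the odd cohomology vanishes [HMT].

**Theorem 2.1** ([Ir2, IK]; see also [KKPY]). *Let $C\subset Y$ be a smooth subvariety of codimension $r$, and let $V$ be a vector bundle of rank $r$ on $C$. Then*
$$e(\mathrm{Bl}_CY)=e(Y)+(r-1)e(C),\qquad e(\mathbb P(V))=r\,e(C).$$

The cited theorems decompose the quantum algebra, together with its Euler field, after an invertible change of parameters. The counts add because the unit coordinate of each factor translates the spectrum of that factor independently of the others.

### 2.2. Exceptional collections

We write $\operatorname{Hom}^\bullet$ for the sum of the morphism spaces in all degrees. A sequence $E_1,\dots,E_s$ is *exceptional* if $\operatorname{Hom}^\bullet(E_i,E_i)=\mathbb C$ and $\operatorname{Hom}^\bullet(E_j,E_i)=0$ for $j>i$. It is *full* if it generates the category.

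**Lemma 2.2** ([Po, Lemma 2.2]). *If a torus $T$ acts on a smooth projective variety $Y$, then every exceptional object of $\mathcal D^b(Y)$ lifts to $\mathcal D^b_T(Y)$.*

**Lemma 2.3** ([Sa, Theorem 3.1]). *Let $\pi\colon Z\to\mathbb P^1$ be smooth and projective. If $E_1,\dots,E_s$ restrict to a full exceptional collection on every fibre, then the objects $E_i\otimes\pi^*\mathcal O(j)$, for $j=0,1$, form a full exceptional collection on $Z$.*

### 2.3. Wall-crossing

Let $\mathbb G_m$ act on a smooth quasi-projective variety $U$ with connected fixed locus $F$. Let $S^+$ be the set of points that have a limit as $t\to0$, and $S^-$ the set of points that have a limit as $t\to\infty$. Assume that both sets are closed.

**Theorem 2.4** ([BFK, Theorem 3.5.2]; see also [HL]). *Suppose that the sum $\mu$ of the weights on the normal bundle of $F$ is nonnegative. Then $\mathcal D^b([(U\smallsetminus S^-)/\mathbb G_m])$ has a semiorthogonal decomposition into $\mathcal D^b([(U\smallsetminus S^+)/\mathbb G_m])$ and $\mu$ copies of $\mathcal D^b(F)$.*

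## 3. Dubrovin's conjecture holds for Borel approximations

### 3.1. The semiorthogonal decomposition

*Proof of Theorem 1.1.* Embed $X$ equivariantly in a projective space $\mathbb P(V)$. Each fixed component lies in the projectivization of one weight space. Number the components $F_1,\dots,F_r$ by nondecreasing weight. Let $X_i^+$ be the set of points whose limit as $t\to0$ lies in $F_i$, and define $X_i^-$ likewise for $t\to\infty$.

The two limits of a point are its lowest and highest weight components. It follows that $X_i^+\cap X_j^-=\varnothing$ for $i>j$, and that the unions $\bigcup_{i\ge j}X_i^+$ and $\bigcup_{i\le j}X_i^-$ are closed.

Put $M=X\times\mathbb A^{n+1}$. Its fixed components are the $F_i\times0$, with attracting and repelling sets
$$S_i^+=X_i^+\times\mathbb A^{n+1},\qquad S_i^-=X_i^-\times0 .$$
Consider the invariant open subsets
$$M_j=M\smallsetminus\Big(\bigcup_{i>j}S_i^+\cup\bigcup_{i\le j}S_i^-\Big),\qquad U_j=M\smallsetminus\Big(\bigcup_{i>j}S_i^+\cup\bigcup_{i<j}S_i^-\Big).$$
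Then $M_0=\varnothing$ and $M_r=X\times(\mathbb A^{n+1}\smallsetminus0)$.

The fixed locus of $U_j$ is $F_j\times0$. Both $S_j^+$ and $S_j^-$ are contained in $U_j$ and closed in it. Moreover,
$$M_j=U_j\smallsetminus S_j^-,\qquad M_{j-1}=U_j\smallsetminus S_j^+ .$$
The weights on the normal bundle of $F_j\times0$ add up to $N+c_{F_j}\ge0$. By Theorem 2.4, the category $\mathcal D^b([M_j/\mathbb G_m])$ decomposes into $\mathcal D^b([M_{j-1}/\mathbb G_m])$ and $N+c_{F_j}$ copies of $\mathcal D^b(F_j)$. Induction on $j$ completes the proof. ∎

*Example 3.1.* For the standard action on $\mathbb P^1$, the numbers $c_F$ are $\pm1$, and $X_n$ is the blow-up of $\mathbb P^{n+1}$ at a point. The two fixed points contribute $n+2$ and $n$ exceptional objects, as in Orlov's decomposition.

### 3.2. Semisimplicity

**Proposition 3.2.** *Let $Y\to\mathbb P^n$ be a Zariski locally trivial projective fibration with fibre $X$. Then*
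$$\nu(Y)=(n+1)\,\nu(X)=(n+1)\sum_F\nu(F).$$

*Proof.* The formulas of Theorem 2.1 also hold for $\dim H^{\rm even}$, and hence for $\nu$. If $D$ is the exceptional divisor of $\mathrm{Bl}_CW$, they give
$$\nu(\mathrm{Bl}_CW)-\nu(D)=\nu(W)-\nu(C).$$
By Bittner's presentation [Bi], $\nu$ extends to an additive function on the Grothendieck ring of varieties.

For smooth projective $W$ we have $\nu(W\times\mathbb P^1)=2\nu(W)$. Hence $\nu$ is unchanged by multiplication by $[\mathbb A^1]$. Finally, $[Y]=[X][\mathbb P^n]$, and the Białynicki-Birula decomposition gives $[X]=\sum_F[F][\mathbb A^{d_F}]$ for some integers $d_F\ge0$. Applying $\nu$ proves the claim. ∎

*Proof of Corollary 1.2.* Theorem 1.1 gives the full exceptional collections. Proposition 3.2 gives $\nu(X_n)=0$. ∎

## 4. Descent to the fibre via regrading

Write $H$ for the group $\mathbb G_m$ acting on $X$. Put $T=H\times\mathbb G_m$, where the second factor rotates $\mathbb P^1$. Then $T$ acts on both $Z_k$ and $X\times\mathbb P^1$. Denote the twists by the basic characters of the two factors by $(1)$ and $\langle1\rangle$.

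### 4.1. Untwisting the fibration

We have $Z_k=(X\times\mathcal P)/H$, where $\mathcal P\to\mathbb P^1$ is the $H$-torsor of a power of $\omega_{\mathbb P^1}$. This is where we use that the exponent $2k$ is even. Dividing $X\times\mathcal P$ by $H\times H$ gives an isomorphism of stacks $[Z_k/H]\cong[X/H]\times\mathbb P^1$, compatible with the rotation of $\mathbb P^1$. Therefore
$$\mathcal D^b_T(Z_k)\simeq\mathcal D^b_T(X\times\mathbb P^1).\tag{4.1}$$
Under (4.1), the twist $\langle1\rangle$ corresponds to itself. The twist $(1)$ on $Z_k$ corresponds to $(1)\otimes\omega_{\mathbb P^1}^{m}$, where $m=\pm k$.

Choose an $H$-equivariant vector bundle that generates $\mathcal D^b(X)$. Let $B$ be its dg endomorphism algebra, with the weight grading given by $H$. Then $B$ has finite-dimensional cohomology, and $\mathcal D^b_H(X)$ is the category of perfect graded $B$-modules.

Let $K=\operatorname{End}(\mathcal O\oplus\mathcal O(1))$ be the Kronecker algebra. It has idempotents $e_0,e_1$ and arrows $x,y\in e_1Ke_0$, of weights $0$ and $1$. The right side of (4.1) is the category of perfect bigraded $B\otimes K$-modules. We call the two gradings the *first* and *second weights*.

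### 4.2. Regrading and deformation

Define a dg algebra $K_h$ over $\mathbb C[h]$. It has the same basis and multiplication as $K$, but
$$\deg x=0,\qquad\deg y=-1,\qquad dy=hx .$$
The variable $h$ has degree $0$ and second weight $1$. Let $K_0$ and $K_1$ be the specializations at $h=0$ and $h=1$.

Let $\mathcal C_h$ and $\mathcal C_0$ be the categories of perfect bigraded modules over $B\otimes K_h$ and $B\otimes K_0$. Let $\mathcal C_1$ be the category of perfect $B\otimes K_1$-modules graded by the first weight only. For $M\in\mathcal C_h$, we write $M|_0$ and $M|_1$ for its derived specializations.

The algebra $K_h$ is finite free over $\mathbb C[h]$, and its diagonal bimodule has the usual two-term resolution of a path algebra. So $K_h$ is smooth and proper over $\mathbb C[h]$, and its Serre bimodule $\operatorname{Hom}_{\mathbb C[h]}(K_h,\mathbb C[h])$ is invertible. Tensoring with this bimodule defines an autoequivalence $\sigma$ of $\mathcal C_h$ that commutes with specialization. Put
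$$\Phi=(1)\circ\sigma^m ,$$
and use the same letter for the specializations of $\Phi$.

**Lemma 4.1.**

1. *There is an equivalence $\mathcal C_0\simeq\mathcal D^b_T(Z_k)$. Up to cohomological shifts, it identifies $\Phi$ and $\langle1\rangle$ with the two twists on $Z_k$.*
2. *There is an equivalence $\mathcal C_1\simeq\mathcal D^b_H(X)\oplus\mathcal D^b_H(X)$ that identifies $\Phi$ with $(1)$.*

*Proof.* A graded $K$-module is a representation of an infinite zigzag quiver. The arrows $x$ preserve the second weight $b$, and the arrows $y$ raise it by one. Shifting the two vertices of weight $b$ by $[b]$ puts every arrow $y$ in degree $-1$ and leaves every arrow $x$ in degree $0$.

This gives an equivalence between perfect graded modules over $K$ and over $K_0$, which commutes with $\langle1\rangle$ up to shift. Like any equivalence, it identifies the Serre functors. The Serre functor on the side of $K$ is $\otimes\,\omega_{\mathbb P^1}[1]$. Tensoring with $B$ and using (4.1) proves (1).

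In $K_1$ the complex spanned by $x$ and $y$ is acyclic. Thus $\mathbb Ce_0\oplus\mathbb Ce_1\to K_1$ is a quasi-isomorphism, and $\sigma$ specializes to the identity. This proves (2). ∎

For $M,M'\in\mathcal C_h$, let $R(M,M')$ be the derived complex of homomorphisms of first weight zero, summed over all second weights. It is a perfect complex of graded $\mathbb C[h]$-modules, as one checks on free modules. Its specializations have cohomology
$$\bigoplus_{b}\operatorname{Hom}^\bullet_{\mathcal C_0}\big(M|_0,M'|_0\langle b\rangle\big)\ \text{ at }h=0,\qquad\operatorname{Hom}^\bullet_{\mathcal C_1}\big(M|_1,M'|_1\big)\ \text{ at }h=1.\tag{4.2}$$
By the graded Nakayama lemma, a perfect graded complex over $\mathbb C[h]$ is acyclic if its specialization at $h=0$ is acyclic.

The following proposition is proved in Section 5.

**Proposition 4.2.** *Let $E\in\mathcal C_0$ satisfy $\operatorname{Hom}(E,E\langle b\rangle[2])=0$ for all $b\ne0$. Then $E\cong\widetilde E|_0$ for some $\widetilde E\in\mathcal C_h$.*

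### 4.3. The descent theorem

*Proof of Theorem 1.3.* Suppose first that $X$ has a full exceptional collection. By Lemma 2.2 its objects lift to $\mathcal D^b_H(X)$, so they define objects on $Z_k$. These restrict to the given collection on every fibre, and Lemma 2.3 applies.

Conversely, let $E_1,\dots,E_s$ be a full exceptional collection on $Z_k$. By Lemmas 2.2 and 4.1(1), we may regard the $E_i$ as objects of $\mathcal C_0$. For any $M,M'\in\mathcal C_0$, the weight decomposition gives
$$\operatorname{Hom}^\bullet_{Z_k}(M,M')\cong\bigoplus_{l,b\in\mathbb Z}\operatorname{Hom}^\bullet_{\mathcal C_0}\big(M,\Phi^lM'\langle b\rangle\big),\tag{4.3}$$
up to shifts of the summands. In particular, Proposition 4.2 applies to each $E_i$ and gives a lift $\widetilde E_i\in\mathcal C_h$.

*Step 1: the lifts are exceptional.* By (4.2), (4.3) and Nakayama's lemma, for $j\ge i$ we have
$$R(\widetilde E_j,\Phi^l\widetilde E_i)\simeq\begin{cases}\mathbb C[h],&j=i\text{ and }l=0,\\0,&\text{otherwise.}\end{cases}\tag{4.4}$$
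In the first case we apply Nakayama's lemma to the cone of the unit map.

*Step 2: the objects $\Phi^l\widetilde E_i\langle b\rangle$ generate $\mathcal C_h$.* Given $M^{(s)}\in\mathcal C_h$, define, for $i=s,\dots,1$,
$$M^{(i-1)}=\operatorname{Cone}\Big(\bigoplus_l R\big(\Phi^l\widetilde E_i,M^{(i)}\big)\otimes^{L}_{\mathbb C[h]}\Phi^l\widetilde E_i\longrightarrow M^{(i)}\Big).$$
The sum is finite. Indeed, (4.3) is finite-dimensional because $Z_k$ is smooth and proper. So for almost all $l$ the coefficient complex is acyclic at $h=0$, and hence acyclic.

By (4.4) and descending induction, $R(\Phi^l\widetilde E_j,M^{(i-1)})=0$ for all $l$ and all $j\ge i$. Thus $M^{(0)}|_0$, viewed on $Z_k$, is right orthogonal to $E_1,\dots,E_s$. It vanishes because the collection is full. Nakayama's lemma, applied to $R(M^{(0)},M^{(0)})$, now gives $M^{(0)}=0$.

*Step 3: specialization at $h=1$.* Put $G_i=\widetilde E_i|_1$. By (4.2), (4.4) and Lemma 4.1(2), for $j\ge i$ we have
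$$\bigoplus_l\operatorname{Hom}^\bullet_{\mathcal C_1}\big(G_j,G_i(l)\big)=\begin{cases}\mathbb C,&j=i,\\0,&j>i.\end{cases}\tag{4.5}$$
Step 2, applied to the free module, shows that the objects $G_i(l)$ generate $\mathcal C_1$.

Each $G_i$ is indecomposable, so it lies in one of the two summands $\mathcal D^b_H(X)$. Keep those lying in the first summand, and forget their equivariant structures. By (4.5) they form an exceptional collection on $X$. They generate the vector bundle chosen in §4.1, so the collection is full.

Finally, $\nu(Z_k)=2\nu(X)$ by Proposition 3.2. Each of the two properties in Dubrovin's conjecture therefore holds for $Z_k$ exactly when it holds for $X$. ∎

*Proof of Corollary 1.4.* One direction follows by restricting the action to a maximal torus. For the other, let $X$ have finitely many fixed points. Let a Borel subgroup $B_2\subset PGL_2$ act on $X$ through its torus quotient, identified with $\mathbb G_m$. Then $PGL_2\times^{B_2}X\cong Z_{\pm1}$.

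The fixed points of the maximal torus of $PGL_2$ lie in two fibres, and they form two copies of $X^{\mathbb G_m}$. So they are finite in number. Theorem 1.3 transfers the conjecture from this $PGL_2$-variety to $X$. ∎

## 5. Lifting of exceptional objects

*Proof of Proposition 4.2.* Put $P_i=e_iK_0$. There are no morphisms from $P_1$ to $P_0$, and $\operatorname{Hom}^\bullet(P_0,P_1)$ is spanned by $x$ and $y$. Hence $E$ is represented by the cone of a closed map
$$V_0\otimes P_0\longrightarrow V_1\otimes P_1 .$$
Here each $V_i$ is a finite direct sum, indexed by second weights, of homotopically projective perfect graded $B$-modules. With this model, the complex of homogeneous endomorphisms of $E$ computes the derived morphism spaces. Only finitely many second weights occur in $E$.

Let $D$ be the differential of $E$. Let $\partial$ be the derivation of $K_0$ with $\partial y=x$ and $\partial x=\partial e_i=0$. It acts on the factors $P_i$ of $E$, with the Koszul sign rule. On $E[h]$ we look for an operator
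$$D_h=D+h\partial+\sum_{j\ge1}h^j\delta_j,\qquad D_h^2=0,$$
where $\delta_j$ is $B\otimes K_0$-linear of degree $1$ and weight $(0,-j)$. Every operator of this form satisfies the Leibniz rule over $B\otimes K_h$. Its square is therefore linear over that algebra.

We have $(D+h\partial)^2\equiv0$ modulo $h$. Suppose that $\delta_1,\dots,\delta_{j-1}$ have been chosen so that
$$D_h^2\equiv h^jo_j\pmod{h^{j+1}}.$$
The identity $[D_h,D_h^2]=0$ gives $[D,o_j]=0$. So $o_j$ is a closed endomorphism of degree $2$ and weight $(0,-j)$. By hypothesis, $o_j=-[D,\delta_j]$ for some $\delta_j$. Adding $h^j\delta_j$ makes the square vanish modulo $h^{j+1}$.

For large $j$, the module $E$ has no nonzero endomorphisms of second weight $-j$. The process therefore stops, and we obtain a polynomial $D_h$ with $D_h^2=0$. Put $\widetilde E=(E[h],D_h)$.

It remains to check that $\widetilde E$ is perfect. There are no maps from $P_1$ to $P_0$, so $V_1\otimes e_1K_h$ is a dg submodule, with quotient $V_0[1]\otimes e_0K_h$. On each of these two pieces, $\delta_j$ is induced by a $B$-linear endomorphism of $V_i$ that lowers the second weight by $j\ge1$.

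Filter $V_i$ by the second weight. This gives a finite filtration of $\widetilde E$ by dg submodules. Its quotients are shifts and twists of modules $V\otimes e_iK_h$, with $V$ perfect over $B$ and with the tensor product differential. These quotients are perfect, so $\widetilde E$ is perfect. By construction, $\widetilde E|_0\cong E$. ∎

## References

[Ba] A. Bayer, *Semisimple quantum cohomology and blowups*, Int. Math. Res. Not. (2004).

[BFK] M. Ballard, D. Favero, L. Katzarkov, *Variation of geometric invariant theory quotients and derived categories*, J. Reine Angew. Math. 746 (2019).

[Bi] F. Bittner, *The universal Euler characteristic for varieties of characteristic zero*, Compos. Math. 140 (2004).

[Du] B. Dubrovin, *Geometry and analytic theory of Frobenius manifolds*, Proc. ICM, Berlin, 1998.

[FZ] B. Fang, P. Zhou, *Gamma II for toric varieties from integrals on T-dual branes and homological mirror symmetry*, preprint, 2019.

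[GGI] S. Galkin, V. Golyshev, H. Iritani, *Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures*, Duke Math. J. 165 (2016).

[HK] X. Hu, H.-Z. Ke, *Gamma conjecture II for quadrics*, Adv. Math. (2023).

[HKLSo] J. Hu, H.-Z. Ke, C. Li, J. Song, *Gamma conjectures for Milnor hypersurfaces*, arXiv:2610.31150.

[HKLSu] J. Hu, H.-Z. Ke, C. Li, Z. Su, *Gamma conjecture II via global Gamma-I*, arXiv:2606.07418.

[HL] D. Halpern-Leistner, *The derived category of a GIT quotient*, J. Amer. Math. Soc. 28 (2015).

[HMT] C. Hertling, Yu. Manin, C. Teleman, *An update on semisimple quantum cohomology and F-manifolds*, Proc. Steklov Inst. Math. 264 (2009).

[IK] H. Iritani, Y. Koto, *Quantum cohomology of projective bundles*, preprint, 2023.

[Ir1] H. Iritani, *Convergence of quantum cohomology by quantum Lefschetz*, J. Reine Angew. Math. 610 (2007).

[Ir2] H. Iritani, *Quantum cohomology of blowups*, arXiv:2307.13555.

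[Ka] Y. Kawamata, *Derived categories of toric varieties*, Michigan Math. J. 54 (2006).

[KKPY] L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, *Birational invariants from Hodge structures and quantum multiplication*, arXiv:2508.05105.

[LLYZ] C. Li, Z. Liu, T. Y. Yu, C. Zhang, *Convergence and semisimplicity of big quantum cohomology of flag varieties*, arXiv:2610.28418.

[LZZ] X. Lin, N. Zhang, S. Zhang, *Stably irrational varieties with full exceptional collections*, arXiv:2612.20802.

[Po] A. Polishchuk, *K-theoretic exceptional collections at roots of unity*, J. K-Theory 7 (2011).

[Sa] A. Samokhin, *Some remarks on the derived categories of coherent sheaves on homogeneous spaces*, J. Lond. Math. Soc. 76 (2007).

[SvdK] A. Samokhin, W. van der Kallen, *Highest weight category structures on Rep(B) and full exceptional collections on generalized flag varieties over $\mathbb Z$*, preprint, 2024.
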